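\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\su}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title{New bounds for the capacity of strong uniquely solvable puzzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

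\maketitle

\begin{abstract}
\noindent In this paper, we prove that the capacity of strong uniquely solvable puzzles is strictly larger than $2^{2/3}$. Hence the construction of Cohn, Kleinberg, Szegedy and Umans, which has been the best known since 2005, is not optimal. The numerical gain is very small. We also observe that the capacity is at most $(3/2)^{4/3}<1.718$, so the bound on the matrix multiplication exponent obtained from such a puzzle always exceeds $2.309$.
\end{abstract}

\section{Introduction}

In 2005, Cohn, Kleinberg, Szegedy and Umans \cite{CKSU} showed that fast algorithms for matrix multiplication can be built from the following combinatorial objects.

\begin{definition}
A \emph{strong uniquely solvable puzzle} (strong USP) of width $k$ is a set $U\su\{1,2,3\}^k$ with the following property. For any permutations $\pi_1,\pi_2,\pi_3$ of $U$ that are not all equal, there are a row $u\in U$ and a column $c\in\{1,\dots,k\}$ such that exactly two of the equations
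\[(\pi_1(u))_c=1,\qquad (\pi_2(u))_c=2,\qquad (\pi_3(u))_c=3\]
hold. If $s(k)$ is the largest size of a strong USP of width $k$, then the \emph{strong USP capacity} is
\[C=\limsup_{k\to\infty}s(k)^{1/k}.\]
\end{definition}

By \cite[Corollary 3.6]{CKSU}, a strong USP of size $s$ and width $k$ gives the bound
\begin{equation}\label{eq-omega}
\omega\le \frac{3}{\log(m-1)}\left(\log m-\frac{\log s!}{sk}\right)
\end{equation}
on the matrix multiplication exponent, for every integer $m\ge 3$. Cohn et al.\ proved that
\[1.587\ldots=2^{2/3}\le C\le 3/2^{2/3}=1.889\ldots.\]
Their lower bound gives $\omega<2.48$. They conjectured that the upper bound is the truth, which would give $\omega=2$. Alon, Shpilka and Umans \cite{ASU} related this conjecture to sunflower problems. After the work of Croot, Lev and Pach \cite{CLP} and of Ellenberg and Gijswijt \cite{EG} on progression-free sets, Blasiak et al.\ \cite{BCCGNSU} disproved it.

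The lower bound has not been improved. Anderson, Ji and Xu \cite{AJX} and Anderson and Le \cite{AL} searched for large strong USPs by computer. The best puzzles found in this way give $\omega\le 2.505$, and so they fall short of the construction in \cite{CKSU}. Anderson and Le also point out that they know of no concrete value for the limit that \cite{BCCGNSU} places on this approach. Two questions therefore remain: whether the construction in \cite{CKSU} can be beaten at all, and how far (\ref{eq-omega}) could go.

We begin with an explicit limit.

\begin{theorem}\label{thm-upper}
Every strong USP of size $s$ and width $k$ satisfies $s!\le (3/2)^{4sk/3}$. In particular,
\[C\le (3/2)^{4/3}<1.718,\]
and the right-hand side of (\ref{eq-omega}) is larger than $2.309$ for every strong USP and every $m\ge 3$.
\end{theorem}

Thus (\ref{eq-omega}) cannot reach the bound $\omega\le 9/4$ of the recent preprint \cite{OpenAI}. Theorem \ref{thm-upper} is a short deduction from known results. As in \cite{BCCGNSU}, one turns a puzzle into a tri-colored sum-free set in a power of an abelian group. Our only contribution to it is to carry out this reduction with no exponential loss in the group $\ZZ_2\times\ZZ_2$ (the group $\ZZ_3$ would give $1.735\ldots$). For explicit limits on more general methods, see Alman \cite{Alman}.

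Our main result answers the first question.

\begin{theorem}\label{thm-main}
The strong USP capacity is strictly larger than $2^{2/3}$. More precisely, $C>2^{2/3}+10^{-8}$.
\end{theorem}

The content of Theorem \ref{thm-main} is the strict inequality. We have chosen the parameters so that the proof can be checked by hand, and the effect on the bound $\omega<2.48$ is negligible. We do not determine $C$.

The value $2^{2/3}$ is a natural obstacle. In a strong USP, each row is determined by the set of positions of its $1$'s, and likewise by its $2$'s and by its $3$'s. Suppose that only two of the three symbols occur in each column, as is the case in the construction in \cite{CKSU}. Multiplying the numbers of possibilities for the three sets then gives $s^3\le 4^k$. So a better construction needs many columns containing all three symbols.

Here is a sketch of the proof of Theorem \ref{thm-main}. We regard a row as a partition of the columns among three players. The hashing argument of Coppersmith and Winograd \cite{CW} and Strassen \cite{Strassen} reduces the theorem to a finite problem. We need a random partition, subject to a condition certified by score functions, such that the entropies of its three parts add up to more than two bits per column.

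Our solution has $19$ frame columns and $3$ core columns. The frame columns contribute exactly two bits each, and they select one of five ways of dividing the core. Each player has only partial information about the way selected. Three of the five ways give exactly two bits per core column. The other two occur only when two independent events of probability $\varepsilon$ both happen. The first player cannot see one of these events, and the second player cannot see the other. As a result, the two rare ways produce a gain of order $\varepsilon^2$, while the distortion they cause for these two players costs only $O(\varepsilon^3)$.

Section \ref{sect-entropy} collects the facts about entropy that we use. In Section \ref{sect-main} we prove Theorem \ref{thm-main}, postponing the finite construction, which is the new part of the argument, to Section \ref{sect-construction}. Theorem \ref{thm-upper} is proved in Section \ref{sect-upper}.

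\textit{Notation.} We use natural logarithms and write $[n]=\{1,\dots,n\}$. For sets $x$ and $A$ we put $x_A=x\cap A$. The parts of a partition are ordered and may be empty. We abbreviate small sets, writing for example $pq$ for $\{p,q\}$.

\section{Preliminaries on Entropy}
\label{sect-entropy}

All random variables in this paper take finitely many values. The entropy of a distribution $\nu$ is $\HH(\nu)=\sum_s\nu(s)\log(1/\nu(s))$, and the entropy of a random variable is that of its distribution. We will use the chain rule $\HH(X,Y)=\HH(Y)+\HH(X\mid Y)$, as well as the following consequence of Stirling's formula (see for example \cite[Lemma 2.1]{LS}).

\begin{lemma}\label{lemma-types}
Fix a distribution $\nu$ with rational probabilities on a finite set $S$, and let $n$ be a common denominator of these probabilities. The number of sequences in $S^n$ that contain each $s\in S$ exactly $\nu(s)n$ times is $e^{\HH(\nu)n+O(\log n)}$.
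\end{lemma}

The next lemma bounds the effect of moving a little mass onto a single point.

\begin{lemma}\label{lemma-perturb}
Let $\mu$ be a distribution on a finite set $S$ with $\mu(s)\ge 1/8$ for all $s\in S$. Let $\delta$ be the point mass at some $s_0\in S$, let $0\le \varepsilon\le 1$, and put $\nu=(1-\varepsilon)\mu+\varepsilon\delta$. Then
\[\HH(\nu)\ge \sum_{s\in S}\nu(s)\log\frac{1}{\mu(s)}-7\varepsilon^2.\]
\end{lemma}

\begin{proof}
Using $\log t\le t-1$, we have
\[\sum_s\nu(s)\log\frac{1}{\mu(s)}-\HH(\nu)=\sum_s\nu(s)\log\frac{\nu(s)}{\mu(s)}\le\sum_s\frac{\nu(s)^2}{\mu(s)}-1=\varepsilon^2\left(\frac{1}{\mu(s_0)}-1\right)\le 7\varepsilon^2.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm-main}}
\label{sect-main}

We identify a row $u\in\{1,2,3\}^k$ with the partition $(x,y,z)$ of the columns in which $x$, $y$ and $z$ are the sets of positions of $1$, $2$ and $3$. Call a triple of sets a \emph{sunflower} if no element lies in exactly two of the three sets. The sets need not be distinct. Their common intersection is the \emph{kernel} of the sunflower. Every partition is a sunflower with empty kernel.

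Following \cite{CKSU}, a collection of partitions $(x_j,y_j,z_j)_{j=1}^s$ of a $k$-element set is a \emph{local strong USP} if
\[(x_i,y_j,z_l)\text{ is a sunflower}\quad\text{only when}\quad i=j=l.\]
A local strong USP is a strong USP. Indeed, if $\pi_1,\pi_2,\pi_3$ are not all equal, then the rows $\pi_1(u),\pi_2(u),\pi_3(u)$ are not all equal for some $u$.

We will obtain local strong USPs from the following finite objects. In the language of algebraic complexity, the score functions define a combinatorial degeneration \cite[Chapter 15]{BCS}.

\begin{definition}\label{def-scheme}
A \emph{scheme} of width $w$ consists of three families $\cF_1,\cF_2,\cF_3$ of subsets of a $w$-element set $W$ and three \emph{score functions} $f_i:\cF_i\to\mathbb{R}$, such that every sunflower $(x,y,z)\in\cF_1\times\cF_2\times\cF_3$ satisfies
\[f_1(x)+f_2(y)+f_3(z)\le 0,\]
and equality holds only if $(x,y,z)$ is a partition of $W$. The sunflowers for which equality holds are called \emph{optimal partitions}.
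\end{definition}

\begin{proposition}\label{prop-hashing}
Let $(x,y,z)$ be a random optimal partition of a scheme of width $w$, with rational probabilities. Then
\[3w\log C\ge \HH(x)+\HH(y)+\HH(z).\]
\end{proposition}

\begin{proposition}\label{prop-scheme}
There are a scheme of width $22$ and a random optimal partition $(x,y,z)$ of this scheme, with rational probabilities, such that
\[\HH(x)+\HH(y)+\HH(z)\ge 44\log 2+7\cdot 2^{-23}.\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main} assuming Propositions \ref{prop-hashing} and \ref{prop-scheme}]
The two propositions give
\[\log C\ge \frac{2}{3}\log 2+\frac{7}{66\cdot 2^{23}}>\frac23\log 2+10^{-8}.\]
Hence $C>2^{2/3}(1+10^{-8})>2^{2/3}+10^{-8}$.
\end{proof}

Proposition \ref{prop-scheme} is proved in the next section. Proposition \ref{prop-hashing} is an instance of the method of Coppersmith and Winograd \cite{CW} and Strassen \cite{Strassen}, which was applied to sum-free sets in \cite{KSS} and \cite{LS}. We include its proof for completeness. It relies on Behrend's construction.

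\begin{theorem}[Behrend \cite{Behrend}]\label{thm-behrend}
For every $M\ge 3$ there is a set $R\su\ZZ_M$ with $|R|\ge Me^{-O(\sqrt{\log M})}$ such that all solutions of $r_1+r_2=2r_3$ in $R$ have $r_1=r_2=r_3$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop-hashing}]
Put $h=\HH(x)+\HH(y)+\HH(z)$. We first make the three entropies equal. Take three copies of the scheme on disjoint ground sets, with the roles of the three families rotated cyclically from one copy to the next. Taking unions of sets and adding their scores gives a scheme of width $3w$, since a sunflower on the union restricts to a sunflower on each copy. Choosing an optimal partition independently in each copy gives a random optimal partition in which every part has entropy $h$. From now on $W$, $\cF_i$ and $f_i$ refer to this new scheme, and $\nu_1,\nu_2,\nu_3$ are the distributions of the three parts.

Let $n$ be a large common denominator of the probabilities of this random partition. Let $V_i$ be the set of sequences in $\cF_i^n$ in which each $v\in\cF_i$ occurs exactly $\nu_i(v)n$ times. We view such a sequence as a subset of $W\times[n]$. By Lemma \ref{lemma-types}, the number $N=\min_i|V_i|$ satisfies $N\ge e^{hn-O(\log n)}$.

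We claim that every sunflower in $V_1\times V_2\times V_3$ is a partition of $W\times[n]$. The scores of the entries of any sequence in $V_i$ add up to $n\E_{\nu_i}f_i$, and these three numbers have sum zero. On the other hand, each of the $n$ blocks of a sunflower has total score at most zero. So every block has total score exactly zero and is a partition, as claimed.

Let $E$ be the set of partitions in $V_1\times V_2\times V_3$. It is non-empty by the choice of $n$. The permutations of $[n]$ preserve $E$ and act transitively on each $V_i$. Hence each element of $V_i$ is the $i$-th part of exactly $|E|/|V_i|$ members of $E$. This number is at most $\Delta=|E|/N$, and $\Delta\ge 1$. Choose a prime $P$ with $6\Delta\le P\le 12\Delta$, and let $R\su\FF_P$ be as in Theorem \ref{thm-behrend}. Since $|E|\le 3^{3wn}$, we have $|R|/P\ge e^{-O(\sqrt n)}$.

Choose $\lambda_1$, $\lambda_2$ and $t_c$ for $c\in W\times[n]$ independently and uniformly in $\FF_P$, and write $t(v)=\sum_{c\in v}t_c$. For $v_i\in V_i$, define
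\[\phi_1(v_1)=t(v_1)+\lambda_1,\qquad \phi_2(v_2)=t(v_2)+\lambda_2,\qquad \phi_3(v_3)=\tfrac12\big(t((W\times[n])\setminus v_3)+\lambda_1+\lambda_2\big).\]
Every $(v_1,v_2,v_3)\in E$ satisfies $\phi_1(v_1)+\phi_2(v_2)=2\phi_3(v_3)$. Say that it \emph{survives} if all three values lie in $R$. By the choice of $R$, this happens exactly when $\phi_1(v_1)=\phi_2(v_2)\in R$, and then all three values are equal. Whatever the values $t_c$ are, this event has probability $|R|/P^2$ over the choice of $\lambda_1$ and $\lambda_2$.

Call two distinct members $(v_1,v_2,v_3)$ and $(v_1',v_2',v_3')$ of $E$ \emph{neighbors} if $v_i=v_i'$ for some $i$. If two neighbors both survive, then all six values are equal, so $t(v_1)=t(v_1')$ and $t(v_2)=t(v_2')$. As the two partitions are distinct, we have $v_1\ne v_1'$ or $v_2\neq v_2'$, and so this condition on the $t_c$ has probability at most $1/P$. Thus two given neighbors both survive with probability at most $|R|/P^3$.

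Each member of $E$ has at most $3\Delta\le P/2$ neighbors. So if $U$ is the set of surviving members of $E$ with no surviving neighbor, then
\[\E|U|\ge |E|\cdot\frac{|R|}{2P^2}\ge \frac{N}{24}\cdot\frac{|R|}{P}\ge e^{hn-O(\sqrt n)}.\]

Finally, $U$ is a local strong USP. Suppose that the first part of one member of $U$, the second part of another and the third part of a third one form a sunflower. By the claim above, this sunflower belongs to $E$. It survives, and it shares a part with each of the three members, so it is equal to each of them. Hence there are strong USPs of width $3wn$ and size at least $e^{hn-O(\sqrt n)}$ for arbitrarily large $n$, which gives $3w\log C\ge h$.
\end{proof}

\section{Proof of Proposition \ref{prop-scheme}}
\label{sect-construction}

We define the three families in the first subsection and the score functions in the second. In the third subsection we choose the random partition and estimate its entropies.

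\subsection{The three families}

Let $A$, $B$, $D$ and $G=\{p,q,r\}$ be disjoint sets with $|A|=|B|=8$ and $|D|=3$. Put $F=A\cup B\cup D$ and $W=F\cup G$, so that $|W|=22$. For $v\su W$, we call $v_F$ the \emph{frame} of $v$ and $v_G$ the \emph{core} of $v$. We use the following seven families of subsets of $G$, which we call \emph{menus}:
\begin{align*}
\cS&=\{\es,p\}, & \cI&=\{\es,p,pq,pr,pqr\}, & \cP&=\{\text{all subsets of }G\},\\
\cQ&=\{\es,q,r,qr\}, & \cU&=\{\es,q,r,qr,pr\}, & \cV&=\cP\setminus\{pq\},\\
\cT&=\{\es,pqr\}.
\end{align*}
In each of the three families, the frame of a set determines a menu, and the core may be any member of that menu.

\begin{itemize}
\item The frame of $x\in\cF_1$ must satisfy $x_A=\es$. The menu is $\cI$ if $x_B=B$ and $x_D\ne\es$, and it is $\cS$ otherwise.
\item The frame of $y\in\cF_2$ is of one of two kinds. If $y_A=\es$, then we require $y_B=\es$, and the menu is $\cU$. If $y_A\ne\es$, then there is no restriction. In this case the menu is $\cI$ if $y_B=\es$ and $y_D\ne D$, and it is $\cP$ otherwise.
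\item The frame of $z\in\cF_3$ must satisfy $z_D=\es$, and it is of one of two kinds. If $z_A\ne A$, then we require $z_B=\es$, and the menu is $\cQ$. If $z_A=A$, then there is no further restriction. In this case the menu is $\cV$ if $z_B\ne\es$, and it is $\cT$ if $z_B=\es$.
\end{itemize}

A \emph{frame partition} is a partition $(x_F,y_F,z_F)$ of $F$ into three frames allowed by these rules. In a frame partition, $A$ is divided between $y$ and $z$, and $D$ is divided between $x$ and $y$. The set $B$ is divided between $x$ and $z$ if $y_A=\es$, and between $x$ and $y$ otherwise. So frame partitions correspond bijectively to the choices of three arbitrary subsets $y_A\su A$, $x_B\su B$ and $x_D\su D$.

Each frame partition falls into exactly one of the five cases in the following table. The last column will be explained in the next subsection.

\begin{center}
\renewcommand{\arraystretch}{1.15}
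\begin{tabular}{c|l|c|c}
Case & Condition & Menus of $x,y,z$ & Total fee\\ \hline
1 & $y_A\ne\es$, and ($x_B\ne B$ or $x_D=\es$) & $\cS,\ \cP,\ \cQ$ & 10\\
2 & $y_A\ne\es$,\ \ $x_B=B$,\ \ $x_D\ne\es$ & $\cI,\ \cI,\ \cQ$ & 10\\
3 & $y_A=\es$,\ \ $x_B\ne B$ & $\cS,\ \cU,\ \cV$ & 5\\
4 & $y_A=\es$,\ \ $x_B=B$,\ \ $x_D\ne\es$ & $\cI,\ \cU,\ \cT$ & 10\\
5 & $y_A=\es$,\ \ $x_B=B$,\ \ $x_D=\es$ & $\cS,\ \cU,\ \cT$ & 5
\end{tabular}
\end{center}

\subsection{The score functions}

Let $v\in\cF_i$. The \emph{weight} of $v$ is the sum of the weights of the elements of its core. Here $p$ and $r$ have weight $1$. The element $q$ has weight $8$ if the menu of $v$ is $\cI$, $\cP$ or $\cQ$, and it has weight $3$ if the menu is $\cU$, $\cV$ or $\cT$.

We also assign a \emph{fee} to each set. A set in $\cF_1$ has fee $10$ if its menu is $\cI$, and fee $5$ if its menu is $\cS$. A set in $\cF_2$ has fee $5$ if its menu is $\cP$. All other sets in $\cF_2$ and all sets in $\cF_3$ have fee $0$. The sums of the three fees are listed in the table above.

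Let $g_i(v)$ be the weight of $v\in\cF_i$ minus its fee, and note that $g_i(v)\le 10$.

\begin{lemma}\label{lemma-core}
Let $(x,y,z)\in\cF_1\times\cF_2\times\cF_3$ be a sunflower whose frames form a frame partition. Then $g_1(x)+g_2(y)+g_3(z)\le 0$, and equality holds only if the cores form a partition of $G$.
\end{lemma}

\begin{proof}
Suppose first that the kernel is empty, so that the cores are pairwise disjoint. Then the total weight is at most $1+8+1=10$. In Cases 3 and 5 the set $x$ cannot contain $q$, so the total weight is at most $1+3+1=5$. In every case the total weight is at most the total fee, and it is smaller if some element of $G$ is not covered.

Now suppose that the kernel is non-empty. We show that the total weight is smaller than the total fee.

In Case 1 this situation does not occur, because $x_G\su\{p\}$ and $p\notin z$.

In Case 2 both $x_G$ and $y_G$ would be non-empty members of $\cI$, so both would contain $p$. Since $p\notin z$, the triple would not be a sunflower.

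In Case 3 the kernel must be $\{p\}$, which forces $x_G=p$ and $y_G=pr$. As $r$ lies in $y$ but not in $x$, it does not lie in $z$. Since $pq\notin\cV$, it follows that $z_G=p$. The total weight is $1+2+1<5$.

In Cases 4 and 5 we must have $z_G=pqr$, and so $x_G=y_G\ne\es$. In Case 5 this is impossible, because $\cS\cap\cU=\{\es\}$. In Case 4 we have $\cI\cap\cU=\{\es,pr\}$, so $x_G=y_G=pr$. The total weight is $2+2+5<10$.
\end{proof}

For $v\in\cF_i$, define
\[f_i(v)=1000\left(|v_{A\cup D}|-\frac{11}{3}\right)+40\left(|v_B|-\frac83\right)+g_i(v).\]
If the frames of $x,y,z$ form a frame partition, then
\begin{equation}\label{eq-f-g}
f_1(x)+f_2(y)+f_3(z)=g_1(x)+g_2(y)+g_3(z).
\end{equation}

\begin{lemma}\label{lemma-scheme}
The families $\cF_1,\cF_2,\cF_3$ with the score functions $f_1,f_2,f_3$ form a scheme.
\end{lemma}

\begin{proof}
Let $(x,y,z)\in\cF_1\times\cF_2\times\cF_3$ be a sunflower. Since $x_A=\es$ and $z_D=\es$, every element of $A\cup D$ lies in at most one of the three sets. If one of these elements is not covered, then the total score is at most $-1000+40\cdot 16+30<0$.

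So assume that $A\cup D$ is covered. Then $y_A=\es$ or $z_A\ne A$, and accordingly $y_B=\es$ or $z_B=\es$. Hence every element of $B$ also lies in at most one of the three sets. If one of them is not covered, then the total score is at most $-40+30<0$.

In the remaining case the frames form a frame partition, and the statement follows from (\ref{eq-f-g}) and Lemma \ref{lemma-core}.
\end{proof}

\subsection{The random partition}

In each of Cases 1, 2 and 3, the menus allow exactly eight partitions $(x_G,y_G,z_G)$ of $G$. In Case 1, we choose $x_G\su\{p\}$ and $z_G\su\{q,r\}$ freely, and $y_G$ is the rest. In Case 2, we choose $z_G\su\{q,r\}$ freely and give all the rest to $x$ or all the rest to $y$. In Case 3, the partitions are
\[(p,\es,qr),\ \ (p,q,r),\ \ (p,r,q),\ \ (p,qr,\es),\ \ (\es,\es,pqr),\ \ (\es,q,pr),\ \ (\es,pr,q),\ \ (\es,qr,p).\]

For each menu $\mathcal{M}$, we define a distribution $\mu_{\mathcal M}$ on $\mathcal{M}$ as follows.
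\begin{itemize}
\item The distributions $\mu_\cS$, $\mu_\cP$ and $\mu_\cQ$ are uniform.
\item $\mu_\cI$ gives mass $1/2$ to $\es$ and mass $1/8$ to each other member.
\item $\mu_\cU$ gives mass $1/4$ to each of $\es,q,qr$ and mass $1/8$ to each of $r,pr$.
\item $\mu_\cV$ gives mass $1/4$ to $q$ and mass $1/8$ to each other member.
\item $\mu_\cT$ gives mass $7/8$ to $\es$ and mass $1/8$ to $pqr$.
\end{itemize}
For $v\in\cF_i$ with menu $\mathcal{M}$, put $\ell_i(v)=\log(1/\mu_{\mathcal M}(v_G))$.

Comparing with the partitions listed above, we see the following. In each of Cases 1, 2 and 3, if one of the eight partitions of $G$ is chosen uniformly at random, then each part has the distribution $\mu_{\mathcal M}$ of its menu. Measured in units of $\log 2$, the entropies of the three parts are $(1,3,2)$ in Case 1, $(2,2,2)$ in Case 2 and $(1,9/4,11/4)$ in Case 3. In each case their sum is $6$.

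\begin{proof}[Proof of Proposition \ref{prop-scheme}]
We use the scheme from Lemma \ref{lemma-scheme}. Choose $y_A\su A$, $x_B\su B$ and $x_D\su D$ independently and uniformly at random, and take the corresponding frame partition. Given the frames, choose the cores $(x_G,y_G,z_G)$ as follows.
\begin{itemize}
\item In Cases 1, 2 and 3, take one of the eight partitions uniformly at random.
\item In Case 4, take $(pq,r,\es)$.
\item In Case 5, take $(\es,\es,pqr)$.
\end{itemize}
The total weight is $10$ in Cases 1, 2 and 4, and it is $5$ in Cases 3 and 5. It always equals the total fee, so by (\ref{eq-f-g}) the partition $(x,y,z)$ is always optimal. All probabilities are rational.

Put $\varepsilon=2^{-8}$. The events $y_A=\es$, $x_B=B$ and $x_D=\es$ are independent, with probabilities $\varepsilon$, $\varepsilon$ and $1/8$.

We start with the frames. The frame $x_F$ is equivalent to the pair $(x_B,x_D)$. The frame $y_F$ is equivalent to $(y_A,x_D)$, together with $x_B$ when $y_A\ne\es$. The frame $z_F$ is equivalent to $y_A$, together with $x_B$ when $y_A=\es$. Therefore
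\begin{equation}\label{eq-frames}
\HH(x_F)+\HH(y_F)+\HH(z_F)=\Big(11+\big(11+8(1-\varepsilon)\big)+(8+8\varepsilon)\Big)\log 2=38\log 2.
\end{equation}

Next, consider $L=\ell_1(x)+\ell_2(y)+\ell_3(z)$. By the observation before the proof, its conditional expectation in each of Cases 1, 2 and 3 is $6\log 2$. In Case 5 we have $L=\log 2+\log 4+\log 8=6\log 2$ as well. In Case 4, however,
\[L=\log 8+\log 8+\log\frac87=6\log2+\log\frac87.\]
Case 4 has probability $7\varepsilon^2/8$, and $\log(8/7)\ge 1/8$. Hence
\begin{equation}\label{eq-gain}
\E L\ge 6\log 2+\frac{7}{64}\varepsilon^2.
\end{equation}

It remains to compare $\E L$ with the conditional entropies of the three cores. We condition each core on its own frame only.

Fix $x_F$, and let $\mathcal M$ be its menu. If $x_B\ne B$, then we are in Case 1 or Case 3, so $x_G$ has distribution $\mu_{\mathcal M}$. Now let $x_B=B$, which happens with probability $\varepsilon$. Recall that $y_A$ is independent of $x_F$. With conditional probability $1-\varepsilon$ we have $y_A\neq\es$, and then $x_G$ has distribution $\mu_{\mathcal M}$. Otherwise $x_G$ takes a value determined by $x_F$, namely $pq$ or $\es$. So Lemma \ref{lemma-perturb} applies, and averaging over $x_F$ gives
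\begin{equation}\label{eq-x}
\HH(x_G\mid x_F)\ge\E\ell_1(x)-7\varepsilon^3.
\end{equation}

Fix $y_F$. If $y_A\ne\es$, then $y_F$ determines whether we are in Case 1 or Case 2, and $y_G$ has the distribution of its menu. Now let $y_A=\es$, which happens with probability $\varepsilon$. Then $x_B$ is still uniformly distributed given $y_F$. With conditional probability $1-\varepsilon$ we are in Case 3, and $y_G$ has distribution $\mu_\cU$. Otherwise $y_G$ takes a value determined by $y_F$, namely $r$ or $\es$. Again by Lemma \ref{lemma-perturb},
\begin{equation}\label{eq-y}
\HH(y_G\mid y_F)\ge\E\ell_2(y)-7\varepsilon^3.
\end{equation}

Fix $z_F$. If its menu is $\cQ$, then we are in Case 1 or Case 2, and $z_G$ has distribution $\mu_\cQ$. If its menu is $\cV$, then we are in Case 3, and $z_G$ has distribution $\mu_\cV$. If its menu is $\cT$, then we are in Case 4 or Case 5. Since $x_D$ is independent of $z_F$, these two cases have conditional probabilities $7/8$ and $1/8$, and so $z_G$ has distribution $\mu_\cT$. Thus
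\begin{equation}\label{eq-z}
\HH(z_G\mid z_F)=\E\ell_3(z).
\end{equation}

Combining (\ref{eq-frames})--(\ref{eq-z}) with the chain rule, and using $14\varepsilon=7/128$, we obtain
\[\HH(x)+\HH(y)+\HH(z)\ge 44\log2+\frac{7}{64}\varepsilon^2-14\varepsilon^3=44\log 2+\frac{7}{128}\varepsilon^2=44\log2+7\cdot2^{-23}.\qedhere\]
\end{proof}

\section{Upper Bound}
\label{sect-upper}

In this section we prove Theorem \ref{thm-upper}. A \emph{tri-colored sum-free set} in an abelian group is a collection of triples $(\alpha_j,\beta_j,\gamma_j)$ such that $\alpha_i+\beta_j+\gamma_l=0$ holds exactly when $i=j=l$. We need two known results. The first comes from the method of \cite{CLP,EG,BCCGNSU}, and it appears in the following form as the case $m=2$, $k=3$ of \cite[Theorem 1.2]{LS}.

\begin{theorem}\label{thm-sumfree}
A tri-colored sum-free set in $\FF_2^n$ consists of at most $(3/2^{2/3})^n$ triples.
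\end{theorem}

\begin{proposition}[{\cite[Proposition 6.3]{CKSU}}]\label{prop-local}
If there is a strong USP of size $s$ and width $k$, then there is a local strong USP of size $s!$ and width $sk$.
\end{proposition}

The next lemma follows the reduction in \cite{BCCGNSU}. Within each row, it uses the construction of Ruzsa and Szemer\'edi \cite{RS}.

\begin{lemma}\label{lemma-balanced}
Let $U$ be a local strong USP of width $3n$ in which every part of every row has size $n$. Then $|U|\le(81/16)^n e^{O(\sqrt n)}$.
\end{lemma}

\begin{proof}
Let $K=\FF_2^2$ and $M=3^n$, and let $R\su\ZZ_M$ be as in Theorem \ref{thm-behrend}. Consider a row $(x,y,z)\in U$. There are exactly $M$ vectors in $K^{3n}$ whose set of non-zero coordinates is $x$. Call them $a_i$ for $i\in\ZZ_M$, and define $b_i$ and $c_i$ in the same way from $y$ and $z$. For each $i\in\ZZ_M$ and $r\in R$, form the triple
\[(b_{i+r}+c_{i+2r},\ \ a_i+c_{i+2r},\ \ a_i+b_{i+r}).\]
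These three vectors have sum zero, and their sets of zero coordinates are $x$, $y$ and $z$.

We claim that the $|U|M|R|$ triples obtained from all the rows form a tri-colored sum-free set. Take the first, second and third vector from three of these triples, with parameters $(i_1,r_1)$, $(i_2,r_2)$ and $(i_3,r_3)$, and suppose that their sum is zero. In any coordinate where two of the vectors vanish, so does the third. So their sets of zero coordinates form a sunflower, and the three triples come from the same row $(x,y,z)$. Looking at the coordinates in $x$, in $y$ and in $z$, we find
\[i_2=i_3,\qquad i_1+r_1=i_3+r_3,\qquad i_1+2r_1=i_2+2r_2.\]
Hence $r_1+r_3=2r_2$. This gives $r_1=r_2=r_3$ and then $i_1=i_2=i_3$, which proves the claim.

Since $K^{3n}=\FF_2^{6n}$, Theorem \ref{thm-sumfree} gives $|U|\cdot 9^ne^{-O(\sqrt n)}\le(729/16)^n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
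Let $U$ be a local strong USP of width $k$. Cartesian products of local strong USPs are local strong USPs, and so are their subsets and their images under a permutation of the three symbols. By the pigeonhole principle, $U^t$ has a subset of size at least $|U|^t/(kt+1)^2$ in which all rows have the same triple of part sizes. The product of this subset with its two images under cyclic rotation of the symbols satisfies the assumptions of Lemma \ref{lemma-balanced} with $n=kt$. Therefore
\[\frac{|U|^{3t}}{(kt+1)^6}\le\left(\frac{81}{16}\right)^{kt}e^{O(\sqrt{kt})}.\]
Letting $t\to\infty$, we get $|U|\le(3/2)^{4k/3}$.

By Proposition \ref{prop-local}, every strong USP of size $s$ and width $k$ now satisfies $s!\le(3/2)^{4sk/3}$. As $s!\ge(s/e)^s$, this gives $s\le e\cdot(3/2)^{4k/3}$, and so $C\le(3/2)^{4/3}$.

For the last statement, put $\tau=2.309/3$. It suffices to show that for all integers $m\ge3$,
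\[\log m-\tau\log(m-1)>\frac43\log\frac32=0.54062\ldots.\]
As a function of a real variable $m>1$, the left-hand side decreases up to $m=1/(1-\tau)=4.34\ldots$ and increases afterwards. Its values at $m=4$ and $m=5$ are $0.5407\ldots$ and $0.5424\ldots$, which completes the proof.
\end{proof}

\end{document}
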